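\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[A sharp Walnut--Daubechies criterion]{A sharp Walnut--Daubechies criterion for Besov-type decomposition spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the frame operator of a generalized shift-invariant system is invertible on a Besov-type space with exponents $0<p,q\le\infty$ whenever its Walnut representation is diagonally dominant with respect to a power of the distortion of the frequency cover. The criterion has constant one and contains no derivatives; the regularity of the generators enters only qualitatively. The optimal power is $|1/p-1/2|+|1/q-1/2|$ for general covers and $(1/p-1)_+$ for wavelet covers. In particular, the classical $L^2$ criterion for wavelet frames already gives invertibility on $L^p$, $1<p<\infty$, and on $H^1$. For general covers it is insufficient whenever $(p,q)\neq(2,2)$.
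\end{abstract}
\maketitle

\section{Introduction}

Let $S_j=A_j(\cdot)+b_j$, $j\in J$, be countably many invertible affine maps of $\R^d$, let $g_j\in L^2(\R^d)$, and let $\delta>0$. We study the system
\[
g_{j,k}=g_j(\cdot-\delta A_j^{-t}k),\qquad j\in J,\ k\in\Z^d,
\]
and its frame operator $Sf=\sum_{j,k}\langle f,g_{j,k}\rangle g_{j,k}$. Put $\gamma_j=|\det A_j|^{1/2}\widehat{g_j}$. The system is \emph{structured} if $\gamma_j=\widehat g\circ S_j^{-1}$ for a single function $g$, as for Gabor and wavelet systems. If $S$ is invertible on $L^2$, one has the canonical expansions
\begin{equation}\label{eq:exp}
f=\sum_{j,k}\langle S^{-1}f,g_{j,k}\rangle g_{j,k}=\sum_{j,k}\langle f,g_{j,k}\rangle S^{-1}g_{j,k}.
\end{equation}
To use them in another function space, one has to invert $S$ there. This can be impossible even for smooth wavelet frames, by examples of Tchamitchian and Lemari\'e \cite[Chapter 4]{Mey}.

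\subsection{The Walnut--Daubechies criterion}
On the Fourier side,
\[
\widehat{Sf}(\xi)=\sum_\alpha (t_\alpha\widehat f\,)(\xi-\alpha),\qquad
t_\alpha(\xi)=\delta^{-d}\sum_{j:\ \alpha\in\delta^{-1}A_j\Z^d}\overline{\gamma_j(\xi)}\,\gamma_j(\xi+\alpha).
\]
The standard test for invertibility on $L^2$ is diagonal dominance:
\begin{equation}\label{eq:classical}
\essinf_\xi\Big(t_0(\xi)-\sum_{\alpha\ne0}|t_\alpha(\xi)|\Big)>0 .
\end{equation}
It goes back to \cite{Dau,Wal}; see \cite{CC,LV} for this form. We ask on which other spaces \eqref{eq:classical} implies invertibility, and how it must be corrected when it does not.

\subsection{Besov-type decomposition spaces}
Let $\CQ=(Q_j)_{j\in J}$, $Q_j=S_jQ_j'$, be an affinely generated cover of an open co-null set $\CO\subset\R^d$, with partition of unity $(\varphi_j)$, and let $w$ be a $\CQ$-moderate weight (see Section~\ref{sec:prelim}). For $0<p,q\le\infty$, the space $\CD(\CQ,L^p,\ell^q_w)$ is defined by the quasi-norm
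\[
\big\|\big(w_j\|\varphi_j(D)f\|_p\big)_{j}\big\|_{\ell^q},\qquad u(D)f=\CF^{-1}(u\widehat f\,).
\]
We compare two members of the cover through the submultiplicative quantities
\begin{gather*}
\omega_{ij}=\max\{w_i/w_j,\,w_j/w_i\},\qquad a_{ij}=\max\{1,\|A_i^{-1}A_j\|\},\\
L_{ij}=a_{ij}+|A_i^{-1}(b_j-b_i)|,\qquad \Lambda_{ij}=(L_{ij}L_{ji})^d .
\end{gather*}

Romero, van Velthoven and Voigtlaender \cite[Theorem 1.1]{RVV} treat structured systems with $Q_j=S_jQ$ and $\sum_j|\gamma_j|^2\ge \mathrm A>0$. They prove that $S$ is invertible on $\CD(\CQ,L^p,\ell^q_w)$ for $1\le p,q\le\infty$ if
\begin{equation}\label{eq:RVV}
C_{d,\CQ,w}\,M_0^{\frac{d+1}{d+2}}M_1^{\frac2{d+2}}\,\delta<\mathrm A .
\end{equation}
Here $M_1$ is the Schur norm of the matrix
\begin{equation}\label{eq:M}
M_{ij}=\omega_{ij}\,a_{ij}^{2d+2}a_{ji}^{3d+3}\int_Q(1+|S_j^{-1}S_i\zeta|)^{2d+2}\max_{|\beta|\le d+1}|(\partial^\beta\widehat g)(S_j^{-1}S_i\zeta)|\,d\zeta,
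\end{equation}
and $M_0$ is a second quantity built from the derivatives of $\widehat g$. The constant $C_{d,\CQ,w}$ is very large, so \eqref{eq:RVV} demands far more oversampling than \eqref{eq:classical}. A derivative-free criterion is obtained in \cite[Section 5.5]{RVV} for $p=q=2$. The case $\min\{p,q\}<1$ is left open there.

\subsection{Overview of the results}
We separate a qualitative hypothesis from a quantitative one. Let $0<r\le1$ and $\theta\ge0$. The system is \emph{$(r,\theta)$-adapted} if, for some $s>d(1/r-1)$ and $\sigma>\theta$, the matrix $(G_{ij}^r)$ has finite Schur norm, where
\begin{equation}\label{eq:G}
G_{ij}=\omega_{ij}\,\Lambda_{ij}^\sigma\,a_{ji}^{d/r}\int_{\R^d}|\CF^{-1}(\varphi_i\gamma_j)(x)|\,(1+|A_i^tx|)^s\,dx .
\end{equation}
This does not involve $\delta$, and the size of the Schur norm will be irrelevant. The condition weakens as $r$ increases or $\theta$ decreases.

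A \emph{gauge} is a pair of measurable maps $v:\CO\to(0,\infty)$ and $B:\CO\to\mathrm{GL}(d,\R)$ with $v(\xi)\asymp w_i$ and $\|B(\xi)^{-1}A_i\|+\|A_i^{-1}B(\xi)\|\lesssim1$ for $\xi\in Q_i$. Set
\begin{gather*}
\omega(\xi,\eta)=\max\Big\{\frac{v(\xi)}{v(\eta)},\frac{v(\eta)}{v(\xi)}\Big\},\qquad a(\xi,\eta)=\max\{1,\|B(\xi)^{-1}B(\eta)\|\},\\
\Delta(\xi,\eta)=\big(a(\xi,\eta)\,a(\eta,\xi)\big)^d .
\end{gather*}
For a cover by cubes, the \emph{distortion} $\Delta$ is the ratio of the larger to the smaller volume. Our criterion is that, for some gauge,
\begin{equation}\label{eq:W}
\essinf_\xi\Big(t_0(\xi)-\sum_{\alpha\ne0}|t_\alpha(\xi)|\,\omega(\xi,\xi+\alpha)\,\Delta(\xi,\xi+\alpha)^\theta\Big)>0. \tag{$\mathrm W_\theta$}
\end{equation}
For $v\equiv1$ and $\theta=0$ this is \eqref{eq:classical}.

\begin{theorem}\label{thm:main}
Let $0<p,q\le\infty$, $r=\min\{1,p,q\}$ and
\[
\theta=\theta(p,q):=\Big|\frac1p-\frac12\Big|+\Big|\frac1q-\frac12\Big| .
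\]
If the system is $(r,\theta)$-adapted and satisfies \eqref{eq:W}, then $S$ is bounded and invertible on $\CD(\CQ,L^p,\ell^q_w)$. An $(r,\theta)$-adapted system with $\essinf\sum_j|\gamma_j|^2>0$ satisfies \eqref{eq:W} for all sufficiently small $\delta$.
\end{theorem}

The coefficient and reconstruction operators are bounded as well, so \eqref{eq:exp} converges unconditionally in $\CD(\CQ,L^p,\ell^q_w)$ when $p,q<\infty$. Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{RVV}, including its explicit constant, and shows that the assumption $M_0<\infty$ can be dropped; see Proposition~\ref{prop:compare}.

For wavelets, a much smaller exponent suffices. Let $A$ be an expansive matrix, that is, all its eigenvalues have modulus greater than one.

\begin{theorem}\label{thm:wavelet}
\begin{enumerate}
\item[(i)] Suppose that $A_j=A^{m(j)}$, where the fibres of $m:J\to\Z$ have bounded size. Then Theorem~\ref{thm:main} holds with $\theta=(1/p-1)_+$.
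\item[(ii)] Suppose that $J=\Z$, $\CO=\R^d\setminus\{0\}$, $S_j=A^j$, $Q_j=A^jQ$, $w_j=w_1^j$, and that the system is structured. Let $0<p<\infty$, $0<q\le\infty$, $r=\min\{1,p,q\}$ and $\theta=1/r-1$. If the system is $(r,\theta)$-adapted and satisfies \eqref{eq:W}, then $S$ is bounded and invertible on the Triebel--Lizorkin space $\dot F^w_{p,q}$ with quasi-norm $\|(w_j\varphi_j(D)f)_j\|_{L^p(\ell^q)}$.
\end{enumerate}
\end{theorem}

For $w\equiv1$ and $q=2$, the space in (ii) is $L^p$ if $p>1$, and the Hardy space $H^p$ associated with $A^t$ if $p\le1$ \cite{Bow}. A wavelet system generated by a Schwartz function with mean zero is $(r,0)$-adapted for $w\equiv1$ and every $r$. \emph{For such a system, the $L^2$ criterion \eqref{eq:classical} therefore implies invertibility on $L^p$ for $1<p<\infty$, on $H^1$, and on $\dot B^0_{p,q}$ for $1\le p\le\infty$, $0<q\le\infty$.}

The exponents in Theorems~\ref{thm:main} and \ref{thm:wavelet}(i) cannot be lowered, even at the price of a small constant.

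\begin{theorem}\label{thm:sharp}
Let $d\ge1$, $0<p,q\le\infty$, $0<c<1$ and $w\equiv1$.
\begin{enumerate}
\item[(i)] If $0\le\theta'<\theta(p,q)$, there are an affinely generated cover $\CQ=(S_jQ)_j$, a gauge, and a structured system with $\widehat g\in C_c^\infty(Q)$ such that
\[
\essinf t_0>0,\qquad \sum_{\alpha\ne0}|t_\alpha(\xi)|\,\Delta(\xi,\xi+\alpha)^{\theta'}\le c\,t_0(\xi)\quad\text{a.e.},
\]
but $S$ is not invertible on $\CD(\CQ,L^p,\ell^q)$.
\item[(ii)] If $0\le\theta'<1/p-1$, there is such an example with $J=\Z$ and $S_j=N^j\,\mathrm{id}$ for an integer $N\geq 2$.
\end{enumerate}
\end{theorem}

These examples are $(r,\theta)$-adapted for all $r$ and $\theta$. Optimality in (i) refers to the class of all covers. We do not determine the best exponent for each individual cover.

\subsection{Related work}\mbox{}\medskip

\noindent\emph{Oversampling.} Invertibility on function spaces at a sufficiently high sampling density is proved in \cite{GHH} for wavelets and in \cite{RVV} for general covers. Dual molecules for dense sampling sets in groups are obtained in \cite{RVV2,VV}, the latter in the quasi-Banach setting. For general covers and $0<p,q\le\infty$, \cite{V2} gives one-sided inverses of the coefficient and reconstruction operators for small $\delta$, but does not invert $S$.
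\medskip

\noindent\emph{Wavelets at a prescribed density.} Bui and Laugesen \cite{BL1} showed that a Daubechies-type criterion gives invertibility on Fourier--Lebesgue spaces. In \cite{BL2} they gave a criterion for $L^p(\R)$, $H^1(\R)$ and $BMO$, which Hur and Lim \cite{HL} extended to $H^p(\R)$. It requires certain Calder\'on--Zygmund constants to be small. For the Mexican hat, it was verified for a mixed frame operator with a specially chosen analyzer. Theorem~\ref{thm:wavelet} needs no such smallness and holds in every dimension. In Section~\ref{sec:ex} we apply it to the frame operator of the Mexican hat itself.

\subsection{Technical overview and organization}
As in \cite{RVV}, we write $S=T_0+R$ with $T_0=t_0(D)$. Under \eqref{eq:W} the norm of $RT_0^{-1}$ may be large, so we estimate its spectral radius instead. The $n$-th power is a sum over paths of length $n$ in the frequency domain. On a small set, the $\CF L^1$ norm of a symbol is close to its modulus, as in Wiener's proof of his lemma \cite{Wie}. We multiply these local norms along a path and return to global norms only at the end. The constants that depend on regularity are thus paid once rather than $n$ times.

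Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:bdd} and \ref{sec:inv} treat boundedness and invertibility. Section~\ref{sec:struct} specializes to structured systems, and Section~\ref{sec:sharp} contains the counterexamples. Three auxiliary lemmas are proved in the appendix.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{General notation}
We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, $\check u=\CF^{-1}u$ and $M_\alpha f(x)=e^{2\pi i\alpha\cdot x}f(x)$. The \emph{spectrum} of $f$ is $\supp\widehat f$. The closed unit ball is $\BB$, and $E_i=A_i\BB$. The Schur norm of a nonnegative matrix is the supremum of its row and column sums. We fix
\[
0<p,q\le\infty,\qquad 0<r\le\min\{1,p,q\},\qquad \mu=(1/p-1)_+,\qquad s>d(1/r-1).
\]
By \emph{Schur's test} we mean the following: if $y_\ell^r\le\sum_iN_{\ell i}x_i^r$ and $N$ has finite Schur norm, then $\|y\|_q\lesssim\|x\|_q$.

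Let $\|F\|_{W^p}=\|(\sup_{z+[0,1]^d}|F|)_{z\in\Z^d}\|_{\ell^p}$. If $F$ has spectrum in a ball of radius $T\ge1$, the Plancherel--P\'olya--Nikol'skii inequality \cite[Chapter 1]{Tri} states that
\begin{equation}\label{eq:PP}
\|F\|_{W^p}\le C_{d,p}\,T^{d/p}\|F\|_p .
\end{equation}

\subsection{Covers}
Put $i^*=\{\ell:Q_\ell\cap Q_i\ne\emptyset\}$. Following \cite[Section 3]{RVV}, a cover $Q_j=S_jQ_j'$ of $\CO=\bigcup_j Q_j$ is \emph{affinely generated} if:
\begin{itemize}
\item $N_\CQ=\sup_i|i^*|<\infty$, and $a_{i\ell}\lesssim1$ for $\ell\in i^*$;
\item the $Q_j'$ belong to a finite family of nonempty bounded open sets;
\item there are open sets $Q_j''\Subset Q_j'$, also from a finite family, with $\CO=\bigcup_j S_jQ_j''$.
\end{itemize}
A weight is \emph{$\CQ$-moderate} if $\omega_{i\ell}\lesssim1$ for $\ell\in i^*$.

Choose cutoffs $0\le\chi_j\in C_c^\infty(Q_j')$ from a finite family, equal to one on $Q_j''$, and divide the functions $\chi_j\circ S_j^{-1}$ by their sum. This gives a partition of unity $\varphi_j\ge0$ on $\CO$ such that $(\varphi_j\circ S_j)_j$ is bounded in $C^\infty$ and, for some $c_0>0$,
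\begin{equation}\label{eq:room}
\supp\varphi_j+c_0E_j\subset Q_j .
\end{equation}
The function $\varphi_i^*=\sum_{\ell\in i^*}\varphi_\ell$ equals one on $Q_i$. It follows that adaptedness does not depend on the choice of the partition.

The space $\CD=\CD(\CQ,L^p,\ell^q_w)$ consists of all $f$ with finite quasi-norm for which $\widehat f$ is a distribution on $\CO$. It is complete and independent of the partition \cite[Section 3]{V1}. For $f\in\CD$ we write $f_i=\varphi_i^*(D)f$, so that $\|(w_i\|f_i\|_p)_i\|_q\lesssim\|f\|_\CD$.

\subsection{Local Wiener norms}
A \emph{body} is a compact convex set $E=-E$ with nonempty interior. Let $h_E(x)=\max_{\xi\in E}\xi\cdot x$. If $\check u$ is a finite measure, put
\[
\|u\|_E=\int(1+h_E)^s\,d|\check u| .
\]
This norm is submultiplicative, increasing in $E$, and invariant under translation and conjugation of $u$. Moreover $\|1\|_E=1$, and $\|u\|_{tE}\le t^s\|u\|_E$ for $t\ge1$. The integral in \eqref{eq:G} is $\|\varphi_i\gamma_j\|_{E_i}$. For $u$ defined near $\xi+E$, let
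\[
[u]_E(\xi)=\inf\{\|u'\|_E:\ u'=u\text{ in a neighbourhood of }\xi+E\}.
\]
This quantity dominates $|u(\xi)|$ and is increasing in $E$. It is subadditive and submultiplicative in $u$, and upper semicontinuous in $\xi$. It vanishes if $\xi+E$ misses $\supp u$.

\begin{lemma}\label{lem:local}
There is $C=C(d,s)$ such that, for every body $E$:
\begin{enumerate}
\item[(i)] $[u-u(\xi)]_{\eps E}(\xi)\le C\eps^{\min\{1,s\}}\|u\|_E$ for $0<\eps\le1$;
\item[(ii)] $\|u\|_E\le C|E|^{-1}\int[u]_E(\xi)\,d\xi$ for $u\in C_c(\R^d)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:conv}
Let $F$ have spectrum in a translate of $CE_i$, let $E\subset E_i$ be a body, and let $k\ge0$. Then
\[
\big\|k*|F|\big\|_p\lesssim\big(|E_i|/|E|\big)^\mu\,\|F\|_p\int k\,(1+h_E)^s .
\]
\end{lemma}

In particular, if each $F_\ell$ has spectrum in $\supp\varphi_\ell$, then
\begin{equation}\label{eq:synth}
\Big\|\sum_\ell F_\ell\Big\|_\CD\lesssim\|(w_\ell\|F_\ell\|_p)_\ell\|_q .
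\end{equation}

\section{Boundedness of the frame operator}\label{sec:bdd}

\noindent\textbf{Standing hypotheses.} In Sections~\ref{sec:bdd} and \ref{sec:inv}, the system is $(r,\theta)$-adapted for some $\theta\ge\mu$, with parameters $s$ and $\sigma$. Constants may depend on the system. Note that $\theta(p,q)\ge\mu$.

\subsection{Block series}
A \emph{block from $i$ to $\ell$} is an operator $M_\alpha u(D)f=M_\alpha(\check u*f_i)$, where $u\in\CF L^1$ is supported in $\supp\varphi_i\cap(\supp\varphi_\ell-\alpha)$. Its values have spectrum in $\supp\varphi_\ell$. By Lemma~\ref{lem:conv},
\[
w_\ell\|M_\alpha u(D)f\|_p\lesssim\omega_{i\ell}\Lambda_{i\ell}^\mu\|u\|_{E_i\cap E_\ell}\;w_i\|f_i\|_p .
\]
We call a countable sum of blocks \emph{summable} if the matrix whose $(\ell,i)$ entry is the sum of $(\omega_{i\ell}\Lambda_{i\ell}^\mu\|u\|_{E_i\cap E_\ell})^r$ over the blocks from $i$ to $\ell$ has finite Schur norm. In that case, for $f\in\CD$, the terms ending at a given $\ell$ converge unconditionally in $L^p$, and hence uniformly by \eqref{eq:PP}. The sum over $\ell$ is locally finite in frequency. By Schur's test and \eqref{eq:synth}, the series defines a bounded operator on $\CD$. Summable series may be composed and regrouped term by term, using
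\[
u'(D)M_\alpha u(D)=M_\alpha\big(u'(\cdot+\alpha)u\big)(D).
\]

\subsection{Analysis and synthesis}
Let $\mathfrak d$ be the space of sequences with finite quasi-norm $\|(w_j|\det A_j|^{1/2-1/p}\|(c_{j,k})_k\|_p)_j\|_q$. For $f\in\CD$ put
\[
F_{ij}=(\varphi_i\overline{\gamma_j})(D)f,\qquad
\langle f,g_{j,k}\rangle=|\det A_j|^{-1/2}\sum_iF_{ij}(\delta A_j^{-t}k).
\]
This is the extension of the $L^2$ pairing used in \cite{RVV}.

\begin{proposition}\label{prop:bdd}
The maps $f\mapsto(\langle f,g_{j,k}\rangle)_{j,k}$ from $\CD$ to $\mathfrak d$, and $c\mapsto\sum c_{j,k}g_{j,k}$ from $\mathfrak d$ to $\CD$, are bounded. Their composition is the summable series
\[
S=\sum_{i,\ell,\alpha}M_\alpha t_\alpha^{i\ell}(D),\qquad t_\alpha^{i\ell}=\varphi_i\,t_\alpha\,\varphi_\ell(\cdot+\alpha).
\]
Moreover,
\begin{equation}\label{eq:tsum}
\sup_i\sum_{\ell,\alpha}\omega_{i\ell}\,\Lambda_{i\ell}^\sigma\,\|t_\alpha^{i\ell}\|_{E_i\cap E_\ell}<\infty .
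\end{equation}
\end{proposition}

\begin{proof}
The function $F_{ij}\circ\delta A_j^{-t}$ has spectrum in a ball of radius $\lesssim a_{ji}$. By \eqref{eq:PP} and Lemma~\ref{lem:conv},
\[
w_j|\det A_j|^{-1/p}\|(F_{ij}(\delta A_j^{-t}k))_k\|_p\lesssim w_ja_{ji}^{d/p}\|F_{ij}\|_p\lesssim G_{ij}\,w_i\|f_i\|_p .
\]
Next let $H_{\ell j}=\CF^{-1}(\varphi_\ell\gamma_j)$ and $\bar p=\min\{1,p\}$. H\"older's inequality gives $\|H_{\ell j}\|_{\bar p}\lesssim|\det A_\ell|^{-\mu}\|\varphi_\ell\gamma_j\|_{E_\ell}$. We rescale the inequality $\|\sum_kc_kH(\cdot-k)\|_p\le\|c\|_p\|H\|_{W^{\bar p}}$, and use \eqref{eq:PP} and $|\det A_j/\det A_\ell|\le\Lambda_{\ell j}$. This yields
\begin{align*}
w_\ell\Big\|\sum_kc_k\,\varphi_\ell(D)g_{j,k}\Big\|_p
&\lesssim w_\ell\,|\det A_j|^{1/2-1/p+\mu}\,a_{j\ell}^{d/\bar p}\,\|H_{\ell j}\|_{\bar p}\,\|c\|_p\\
&\lesssim G_{\ell j}\,w_j|\det A_j|^{1/2-1/p}\|c\|_p ,
\end{align*}
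also with absolute values inside the sum. Schur's test shows that both maps are well defined and bounded.

The set $Q_\ell-Q_i$ contains $\lesssim(a_{ji}a_{j\ell})^d$ points of $\delta^{-1}A_j\Z^d$. Hence, by submultiplicativity,
\begin{equation}\label{eq:GG}
\sum_j\sum_{\alpha\in\delta^{-1}A_j\Z^d}\Big(\omega_{i\ell}\Lambda_{i\ell}^\sigma\big\|\varphi_i\overline{\gamma_j}\cdot(\varphi_\ell\gamma_j)(\cdot+\alpha)\big\|_{E_i\cap E_\ell}\Big)^r\lesssim\sum_jG_{ij}^rG_{\ell j}^r .
\end{equation}
The right side has finite Schur norm. This proves summability and, since $r\le1$, also \eqref{eq:tsum}.

Finally, Poisson summation for the integrable band-limited function $y\mapsto F_{ij}(y)H_{\ell j}(x-y)$ gives
\[
|\det A_j|^{-1}\sum_kF_{ij}(\delta A_j^{-t}k)\,H_{\ell j}(\cdot-\delta A_j^{-t}k)=\delta^{-d}\sum_{\alpha\in\delta^{-1}A_j\Z^d}H_{\ell j}*M_\alpha F_{ij}.
\]
Sum over $i,j,\ell$ and regroup, as \eqref{eq:GG} allows, to obtain the formula for $S$.
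\end{proof}

\section{Invertibility of the frame operator}\label{sec:inv}

Assume now also \eqref{eq:W}. Write $S=T_0+R$, where $T_0$ collects the blocks with $\alpha=0$.

\subsection{The main term}
By \eqref{eq:tsum}, $\|\varphi_i^*t_0\|_{E_i}\lesssim1$. Thus $t_0$ is continuous on $\CO$, and $t_0\asymp1$ there.

\begin{lemma}\label{lem:T0}
The functions $\psi_i=\varphi_i/t_0$ satisfy $\sup_i\|\psi_i\|_{E_i}<\infty$. Consequently $T_0$ is invertible on $\CD$, with $T_0^{-1}=\sum_i\psi_i(D)$.
\end{lemma}

\begin{proof}
Let $2\eps\le c_0$ and $\xi\in\supp\varphi_i+\eps E_i$. By \eqref{eq:room}, $t_0=\varphi_i^*t_0$ near $\xi+\eps E_i$. By Lemma~\ref{lem:local}(i) we can fix $\eps$, independently of $i$ and $\xi$, so that $[t_0-t_0(\xi)]_{\eps E_i}(\xi)<\frac12\inf t_0$. A geometric series gives $[1/t_0]_{\eps E_i}(\xi)\le2/\inf t_0$. Hence $[\psi_i]_{\eps E_i}\lesssim\mathbf 1_{Q_i}$, and Lemma~\ref{lem:local}(ii) gives the bound. The last claim follows by termwise composition.
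\end{proof}

\subsection{Expansion over paths}
A \emph{path of length $n\ge0$ from $i_0$ to $i_n$} is a sequence $\pi=(i_0,\alpha_1,i_1,\dots,\alpha_n,i_n)$ with $i_k\in J$ and $0\neq\alpha_k\in\bigcup_j\delta^{-1}A_j\Z^d$. Put $\beta_k=\beta_k(\pi)=\alpha_1+\dots+\alpha_k$ and $\xi_k=\xi+\beta_k$. Termwise composition gives
\begin{equation}\label{eq:Kn}
K_n:=T_0^{-1}(RT_0^{-1})^n=\sum_\pi M_{\beta_n}u_\pi(D),\qquad
u_\pi(\xi)=\prod_{k=0}^n\psi_{i_k}(\xi_k)\prod_{k=1}^nt_{\alpha_k}(\xi_{k-1}).
\end{equation}
To a path we attach
\[
E_\pi=\bigcap_kE_{i_k},\qquad X_\pi=\max_{k\le m}L_{i_ki_m},\qquad Y_\pi=\max_{k\le m}L_{i_mi_k},\qquad Z_\pi=(X_\pi Y_\pi)^d .
\]
Since $E_j\subset a_{ij}E_i$, a path from $i$ to $\ell$ satisfies
\begin{equation}\label{eq:geom}
Y_\pi^{-1}E_i\cup X_\pi^{-1}E_\ell\subset E_\pi,\qquad Q_\ell\subset b_i+CX_\pi E_i,\qquad Q_i\subset b_\ell+CY_\pi E_\ell .
\end{equation}
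Here and in the rest of this section, constants are independent of $n$.

\begin{lemma}\label{lem:key}
There are $\eps>0$ and $\rho\in(0,1)$ such that the functions $U_\pi=[u_\pi]_{\eps E_\pi}$ have the following properties. First, $U_\pi(\xi)=0$ unless $\xi_k\in Q_{i_k}$ for all $k$. Second, for $0\le k\le n$ and almost every $\zeta$,
\begin{equation}\label{eq:key}
\sum_{\pi\text{ of length }n}\omega_{i_0i_n}\,Z_\pi^{\theta+\eps}\,U_\pi(\zeta-\beta_k)\lesssim\rho^n .
\end{equation}
\end{lemma}

\begin{proof}
The first property follows from \eqref{eq:room} if $\eps\le c_0$. For the second, we work on a co-null subset of $\CO$ that is invariant under all translations by the $\alpha$, and on which the lower bound in \eqref{eq:W} holds. We write $o(1)$ for quantities that tend to zero with $\eps$, uniformly in all other variables.

\textbf{Step 1.} \emph{Weights.} Define
\[
L_\eps(\xi,\eta)=a(\xi,\eta)+\eps|B(\xi)^{-1}(\eta-\xi)|,\qquad \Lambda_\eps(\xi,\eta)=\big(L_\eps(\xi,\eta)L_\eps(\eta,\xi)\big)^d .
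\]
Then $1\le L_\eps(\xi,\zeta)\le L_\eps(\xi,\eta)L_\eps(\eta,\zeta)$. Let $J(\xi)$ be the union of the sets $i^*$ with $\xi\in Q_i$. For $i\in J(\xi)$ and $\ell\in J(\eta)$ we have $\omega_{i\ell}\asymp\omega(\xi,\eta)$ and $L_{i\ell}\asymp L_1(\xi,\eta)\le\eps^{-1}L_\eps(\xi,\eta)$. Put $\Omega=\omega\Lambda_\eps^{\theta+\eps}$. If $\xi_k\in Q_{i_k}$ for all $k$, submultiplicativity gives
\begin{equation}\label{eq:weights}
\omega_{i_0i_n}Z_\pi^{\theta+\eps}\le C_\eps\prod_{k=1}^n\Omega(\xi_{k-1},\xi_k).
\end{equation}
Moreover,
\begin{equation}\label{eq:o1}
\Lambda_\eps^{\theta+\eps}\le\Delta^\theta+o(1)\Lambda_1^\sigma .
\end{equation}
Indeed, $\Lambda_\eps^{\theta+\eps}\to\Delta^\theta$ uniformly on each set $\{\Lambda_1\le T\}$. Off this set, $\Lambda_\eps^{\theta+\eps}\le T^{(\theta-\sigma)/2}\Lambda_1^\sigma$ once $\eps\le\min\{1,(\sigma-\theta)/2\}$.

\textbf{Step 2.} \emph{One step of a path.} Let $E(\xi)=C_1B(\xi)\BB$, with $C_1$ so large that $E_i\subset E(\xi)$ whenever $\xi\in Q_i$. For $\eta=\xi+\alpha$, set
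\[
\kappa(\xi,\eta)=[t_\alpha]_{\eps(E(\xi)\cap E(\eta))}(\xi),\qquad
m(\xi,\eta)=\sum_{i\in J(\xi),\ \ell\in J(\eta)}\|t_\alpha^{i\ell}\|_{E_i\cap E_\ell}.
\]
The function $\kappa$ is symmetric, because $t_{-\alpha}(\cdot+\alpha)=\overline{t_\alpha}$. For small $\eps$, \eqref{eq:room} shows that $\sum_{i\in J(\xi)}\varphi_i=1$ near $\xi+\eps E(\xi)$. In the definition of $\kappa$ we may therefore replace $t_\alpha$ by the sum of the $t_\alpha^{i\ell}$ that occur in $m$. Hence $|t_\alpha(\xi)|\le m(\xi,\eta)$, and Lemma~\ref{lem:local}(i) gives
\[
\kappa(\xi,\eta)\le|t_\alpha(\xi)|+o(1)\,m(\xi,\eta).
\]
By \eqref{eq:tsum}, $\sum_\alpha(m\,\omega\,\Lambda_1^\sigma)(\xi,\xi+\alpha)\lesssim1$. Together with \eqref{eq:o1}, \eqref{eq:W} and $t_0\asymp1$, this gives some $\rho_0<1$, independent of $\eps$, with
\[
\Sigma(\xi):=\sum_{\alpha\ne0}(\kappa\Omega)(\xi,\xi+\alpha)\le\rho_0\,t_0(\xi)+o(1).
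\]
Since $\varphi_i\ge0$, Lemmas~\ref{lem:T0} and \ref{lem:local}(i) also give
\[
\Psi(\xi):=\sum_{i:\ \xi\in Q_i}[\psi_i]_{\eps E_i}(\xi)\le t_0(\xi)^{-1}+o(1).
\]
Fix $\rho\in(\rho_0,1)$, and fix $\eps$ so small that $\Psi\Sigma\le\rho$.

\textbf{Step 3.} \emph{Summation.} We use \eqref{eq:weights} and the submultiplicativity and monotonicity of the local norms, and we sum over $i_0,\dots,i_n$. The left side of \eqref{eq:key} is then at most
\[
C_\eps\sum_{\xi_0,\dots,\xi_n:\ \xi_k=\zeta}\ \prod_{m=0}^n\Psi(\xi_m)\prod_{m=1}^n(\kappa\Omega)(\xi_{m-1},\xi_m),
\]
where consecutive points differ by some $\alpha\neq0$. Sum from both ends of the path towards $\xi_k$, using the symmetry of $\kappa\Omega$. Each vertex other than $\xi_0,\xi_k,\xi_n$ contributes a factor $\Psi\Sigma\le\rho$. The remaining factors are bounded.
\end{proof}

By Lemma~\ref{lem:local}(ii),
\begin{equation}\label{eq:glob}
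\|u_\pi\|_{E_\pi}\lesssim|E_\pi|^{-1}\int U_\pi .
\end{equation}

\subsection{Paths of a given distortion}
Fix $X,Y\in\{1,2,4,\dots\}$ and put $Z=(XY)^d$. Let $\Pi$ be a finite set of paths of length $n$ with $X/2<X_\pi\le X$ and $Y/2<Y_\pi\le Y$. All sums over paths in this subsection are restricted to $\Pi$. With $c_\pi=\rho^{-n}Z^{\theta+\eps}w_{i_n}/w_{i_0}$, Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:norm}
\sum_\pi c_\pi U_\pi(\zeta-\beta_k)\lesssim1\quad\text{a.e.},\qquad 0\le k\le n .
\end{equation}
For a sequence $F=(F_i)_{i\in J}$ of functions, define
\[
(\CK F)_\ell=\sum_i\sum_{\pi:i\to\ell}c_\pi M_{\beta_n}(\check u_\pi*F_i),\qquad
N_{\ell i}=\sum_{\pi:i\to\ell}c_\pi\|u_\pi\|_{E_\pi}.
\]

\begin{lemma}\label{lem:class}
If $p<1$, assume that each $F_i$ has spectrum in $\supp\varphi_i^*$. Then
\[
\|\CK F\|_{\ell^q(L^p)}\lesssim Z^{\theta(p,q)}\|F\|_{\ell^q(L^p)} .
\]
For a cover as in Theorem~\ref{thm:wavelet}(i), the factor $Z^{\theta(p,q)}$ can be replaced by $(n+1)Z^\mu\log^{1/r}(2Z)$.
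\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Reduction to the matrix $N$.} We claim that
\begin{equation}\label{eq:toN}
\|(\CK F)_\ell\|_p\lesssim Z^\mu\sum_iN_{\ell i}\|F_i\|_p .
\end{equation}
For $p\ge1$ this is Young's inequality. Let $p<1$, and consider the indices $i$ joined to $\ell$ by a path in $\Pi$. Put $\lambda_i=X^d|E_i|/|E_\ell|$. By \eqref{eq:geom} and bounded overlap, $\sum_i\lambda_i\lesssim Z$. Lemma~\ref{lem:conv} with $E=X^{-1}E_\ell$ and $k=\sum_{\pi:i\to\ell}c_\pi|\check u_\pi|$, followed by H\"older's inequality, gives
\[
\|(\CK F)_\ell\|_p^p\lesssim\sum_i\lambda_i^{1-p}\big(N_{\ell i}\|F_i\|_p\big)^p\lesssim Z^{1-p}\Big(\sum_iN_{\ell i}\|F_i\|_p\Big)^p .
\]

\textbf{Step 2.} \emph{The cases $p\le1$ and $p=\infty$.} By \eqref{eq:glob}, \eqref{eq:geom}, and \eqref{eq:norm} with $k=0$ and $k=n$ respectively,
\begin{equation}\label{eq:rows}
\sum_\ell N_{\ell i}\lesssim\frac{Y^d}{|E_i|}\int_{Q_i}\sum_\pi c_\pi U_\pi\lesssim Z,\qquad\sum_iN_{\ell i}\lesssim Z,
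\end{equation}
and more precisely these sums are $\lesssim Y^d$ and $\lesssim X^d$. For $q\ge1$, the norm of $N$ on $\ell^q$ is therefore $\lesssim Y^{d/q}X^{d(1-1/q)}\le Z^{\theta(1,q)}$.

The sets $Q_\ell$ reached from a given $i$ lie in $b_i+CXE_i$ and have measure $\gtrsim Y^{-d}|E_i|$. So each column of $N$ has $\lesssim Z$ nonzero entries. For $q<1$, H\"older's inequality bounds the norm of $N$ on $\ell^q$ by a multiple of $Z^{1/q-1}Z=Z^{\theta(1,q)}$. Since $\mu+\theta(1,q)=\theta(p,q)$ for $p\le1$ and for $p=\infty$, these cases follow from \eqref{eq:toN}.

\textbf{Step 3.} \emph{The case $1<p<\infty$.} Recall that $|u_\pi|\le U_\pi$. By Cauchy--Schwarz and \eqref{eq:norm} with $k=n$,
\[
|\widehat{(\CK F)_\ell}(\eta)|^2\lesssim\sum_i\sum_{\pi:i\to\ell}c_\pi\big(|u_\pi||\widehat{F_i}|^2\big)(\eta-\beta_n).
\]
Integrate, sum over $\ell$, and use \eqref{eq:norm} with $k=0$. This shows that $\CK$ has norm $\lesssim1$ on $\ell^2(L^2)$. Next, summing over the paths that start at $i$ and using \eqref{eq:rows},
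\[
\sum_\pi c_\pi\|u_\pi\widehat{F_i}\|_2\le\Big(\sum_\pi c_\pi\|u_\pi\|_\infty\Big)^{1/2}\Big(\int\sum_\pi c_\pi|u_\pi||\widehat{F_i}|^2\Big)^{1/2}\lesssim Z^{1/2}\|F_i\|_2 .
\]
So the norm on $\ell^1(L^2)$ is $\lesssim Z^{1/2}$. The adjoint of $\CK$ has the same form with the paths reversed, so the same bound holds on $\ell^\infty(L^2)$.

The Riesz--Thorin theorem for mixed norms now gives the claim for $p=2$ and $1\le q\le\infty$. Interpolating in $p$ with the bounds of Step 2 for $p=1$ and $p=\infty$, we obtain it for $1\le p,q\le\infty$. If $q<1\le p$, the $q$-triangle inequality reduces the claim to sequences $F$ with one nonzero entry. Then $\CK F$ has $\lesssim Z$ nonzero entries, and we get the bound $Z^{1/q-1}Z^{\theta(p,1)}=Z^{\theta(p,q)}$.

\textbf{Step 4.} \emph{Wavelet covers.} Let $A_j=A^{m(j)}$. Since $\|A^m\|$ grows exponentially as $m\to\infty$, any two indices $i,j$ on a path in $\Pi$ satisfy $|m(i)-m(j)|\lesssim\log(2Z)$. Hence the paths with a given first index, or a given last index, visit only $\lesssim\log(2Z)$ indices altogether.

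For each path, choose $k$ minimizing $m(i_k)$. Since $\sup_{m\ge0}\|A^{-m}\|<\infty$, we have $|E_\pi|\gtrsim|Q_{i_k}|$. By \eqref{eq:glob} and \eqref{eq:norm}, the paths with prescribed $k$ and $i_k=j$ satisfy
\[
\sum_\pi c_\pi\|u_\pi\|_{E_\pi}\lesssim\frac1{|Q_j|}\int_{Q_j}\sum_\pi c_\pi U_\pi(\zeta-\beta_k)\,d\zeta\lesssim1 .
\]
Therefore
\begin{equation}\label{eq:wrows}
\sup_i\sum_\ell N_{\ell i}+\sup_\ell\sum_iN_{\ell i}\lesssim(n+1)\log(2Z),
\end{equation}
and each column has $\lesssim\log(2Z)$ nonzero entries. As in Step 2, the norm of $N$ on $\ell^q$ is $\lesssim(n+1)\log^{1/r}(2Z)$. Now apply \eqref{eq:toN}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:wavelet}(i)}
Apply Lemma~\ref{lem:class} to $F_i=w_if_i$ and use \eqref{eq:synth}. In either theorem, the part of \eqref{eq:Kn} indexed by $\Pi$ has norm
\[
\lesssim(n+1)\rho^nZ^{-\eps}\log^{1/r}(2Z)
\]
on $\CD$. The $r$-th powers of these bounds are summable over $X,Y\in\{1,2,4,\dots\}$. Exhausting the set of paths by finite sets and using Fatou's lemma, we obtain $\|K_n\|_{\CD\to\CD}\lesssim(n+1)\rho^n$. Thus $\sum_n(-1)^nK_n$ converges in the operator quasi-norm, and it is a two-sided inverse of $S=T_0+R$. The hypotheses imply those for $p=q=2$ and $w\equiv1$, so the same series inverts $S$ on $L^2$.

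It remains to prove \eqref{eq:W} for small $\delta\le1$. Choose measurably $i(\xi)$ with $\varphi_{i(\xi)}(\xi)\ge1/N_\CQ$, and use the gauge $v(\xi)=w_{i(\xi)}$, $B(\xi)=A_{i(\xi)}$. With $i=i(\xi)$ we have $|\gamma_j(\xi)|\le N_\CQ\|\varphi_i\gamma_j\|_{E_i}$. For given $j$ and $\ell$, there are $\lesssim a_{j\ell}^d$ points $k\in\Z^d$ with $\xi+A_jk/\delta\in Q_\ell$. If one of them is nonzero, then $\delta^{-1}\lesssim L_{ji}L_{j\ell}$. Hence, with constants independent of $\delta$,
\[
\delta^d\sum_{\alpha\ne0}|t_\alpha(\xi)|\,(\omega\Delta^\theta)(\xi,\xi+\alpha)\lesssim\delta^{d(\sigma-\theta)}\sum_{j,\ell}G_{ij}G_{\ell j}\lesssim\delta^{d(\sigma-\theta)} .
\]
Since $\delta^dt_0=\sum_j|\gamma_j|^2$, the proof is complete.\hfill$\square$

\section{Results for structured systems}\label{sec:struct}

\subsection{An explicit sampling density}
Let $Q_j=S_jQ$ and $R_\CQ=\sup_{\zeta\in Q}|\zeta|$. For a regular partition of unity $\Phi=(\varphi_i)$ as in \cite{RVV}, put $c_\Phi=\sup_i\max_{|\beta|\le d+1}\|\partial^\beta(\varphi_i\circ S_i)\|_\infty$ and $c_1=N_\CQ\,c_\Phi(2d)^d(1+2R_\CQ)^{d+2}$.

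\begin{proposition}\label{prop:compare}
Consider a structured system with $\widehat g\in C^{d+1}$, $\sum_j|\gamma_j|^2\ge\mathrm A>0$ a.e., and $M_1<\infty$. It is $(1,1)$-adapted. If
\begin{equation}\label{eq:explicit}
d\,3^dc_1^2\,M_1^2\,\delta^{d+2}<\mathrm A,
\end{equation}
then it satisfies $(\mathrm W_1)$, so that $S$ is invertible on $\CD(\CQ,L^p,\ell^q_w)$ for all $1\le p,q\le\infty$. Condition \eqref{eq:RVV} implies \eqref{eq:explicit}.
\end{proposition}

\begin{proof}
Take $s=1/2$ and $\sigma=1+1/d$. For $\zeta\in Q$ we have $b_i-b_j=A_j(S_j^{-1}S_i\zeta)-A_i\zeta$, and hence
\[
\Lambda_{ij}^\sigma\lesssim(a_{ij}a_{ji})^{d+1}(1+|S_j^{-1}S_i\zeta|)^{2d+2}.
\]
Put $I_{ij}=\int_Q\max_{|\beta|\le d+1}|(\partial^\beta\widehat g)(S_j^{-1}S_i\zeta)|\,d\zeta$. The bound $|\check h(x)|\lesssim(1+|x|)^{-d-1}\|h\|_{W^{d+1,1}}$ and the chain rule give $\|\varphi_i\gamma_j\|_{E_i}\lesssim a_{ji}^{d+1}I_{ij}$. Comparing with \eqref{eq:M}, we find $G_{ij}\lesssim M_{ij}$.

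Choose $i=i(\xi)$ with $|\varphi_i(\xi)|\ge1/N_\CQ$, and use the corresponding gauge. The inequality $\|h\|_\infty\le\|\partial_1\cdots\partial_dh\|_1$, applied to $h=(\varphi_i\gamma_j)\circ S_i$, gives $|\gamma_j(\xi)|\le N_\CQ c_\Phi(2d)^da_{ji}^dI_{ij}$. Also $1+|S_j^{-1}\xi|\le(1+2R_\CQ)a_{ji}(1+|S_j^{-1}S_i\zeta|)$ for all $\zeta\in Q$. Hence
\[
\omega_{ij}(a_{ij}a_{ji})^d\,(1+|S_j^{-1}\xi|)^{d+2}\,|\gamma_j(\xi)|\le c_1M_{ij}.
\]
Apply this at $\xi$ and at $\eta=\xi+A_jk/\delta$, and note that $(1+|S_j^{-1}\xi|)(1+|S_j^{-1}\eta|)\ge|k|/\delta$. We obtain
\[
\delta^d\sum_{\alpha\ne0}|t_\alpha(\xi)|\,(\omega\Delta)(\xi,\xi+\alpha)\le c_1^2M_1^2\delta^{d+2}\sum_{k\ne0}|k|^{-d-2}\le d\,3^dc_1^2M_1^2\delta^{d+2}.
\]
So \eqref{eq:explicit} implies $(\mathrm W_1)$. Invertibility follows because $\theta(p,q)\le1$ for $p,q\ge1$.

For the last claim, \cite[Theorem 7.5]{RVV} and Step 2 of its proof give
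\[
C_{d,\CQ,w}^{d+2}\ge(8d)^{2d+2}3^d\,\|\Gamma_\CQ\|\,N_\CQ^2(1+R_\CQ)^{2d+4}c_\Phi^3,\qquad M_0^{d+1}\ge\mathrm A^{d+1}|Q|,
\]
where $(\Gamma_\CQ x)_i=\sum_{\ell\in i^*}x_\ell$ acts on $\ell^q_w$. It thus suffices to see that $\|\Gamma_\CQ\|\,c_\Phi|Q|\ge1$. If a point lies in exactly $m\geq 1$ of the sets $Q_i$, then $\|\Gamma_\CQ\|\ge m$. For one of these sets, $1/m\le\|\varphi_i\|_\infty\le c_\Phi|Q|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wavelet}(ii)}
We need an anisotropic form of the known logarithmic bound for shifted maximal functions; compare \cite{Mus}.

\begin{lemma}\label{lem:shift}
Let $0<p<\infty$ and $0<q\le\infty$. Let $F_i$, $i\in\Z$, be bounded functions with spectra in $CA^i\BB$. Put $F_i^z(x)=\sup_{y\in z+[0,1]^d}|F_i(x-(A^t)^{-i}y)|$. Then
\[
\|(F_i^z)_i\|_{L^p(\ell^q)}\lesssim\log^{C'}(2+|z|)\,\|(F_i)_i\|_{L^p(\ell^q)},\qquad z\in\Z^d .
\]
\end{lemma}

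The space $\dot F=\dot F^w_{p,q}$ embeds into $\CD(\CQ,L^p,\ell^\infty_w)$, on which $S$ is invertible by part (i). So it suffices to show that $T=S$ and $T=S^{-1}$ are bounded on $\dot F$.

Take $\varphi_j=\varphi_0(A^{-j}\cdot)$. Then the blocks of $T$ that start at $i$ are the dilates of those that start at $0$. Write the latter as $M_{\alpha_e}u_e(D)$, with last index $\ell(e)$. For $T=S$, put $E_e=E_0\cap E_{\ell(e)}$ and $Z_e=\Lambda_{0\ell(e)}$. For $T=S^{-1}$, the blocks are indexed by paths of all lengths, and $E_e,Z_e$ are already defined. By \eqref{eq:tsum} in the first case, and by \eqref{eq:wrows} with $\theta=1/r-1$ in the second,
\[
\sum_ew_{\ell(e)}\,Z_e^{\theta+\eta}\,\|u_e\|_{E_e}<\infty\qquad\text{for some }\eta>0 .
\]
Define $k_m=w_m\sum_e|\CF^{-1}(u_e\,\varphi_m(\cdot+\alpha_e))|$. Only blocks with $\ell(e)\in m^*$ contribute. For them, $\|\varphi_m\|_{E_e}\lesssim1$, $Z_e\gtrsim 2^{c|m|}$ and $1+|y|\le Z_e^{1/d}(1+h_{E_e}(y))$. Choose $s_1\le s$ with $d\theta<s_1<d(\theta+\eta)$. Then, for some $c'>0$,
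\begin{equation}\label{eq:km}
\int k_m(y)(1+|y|)^{s_1}\,dy\lesssim 2^{-c'|m|}.
\end{equation}
With $F_i=w_if_i$ and $k_{m,z}=\int_{z+[0,1]^d}k_m$, we have pointwise
\[
w_\ell|\varphi_\ell(D)Tf|\le\sum_{m\in\Z}\sum_{z\in\Z^d}k_{m,z}\,F_{\ell-m}^z .
\]
By Lemma~\ref{lem:shift}, $\|Tf\|_{\dot F}^r\lesssim\|f\|_{\dot F}^r\sum_{m,z}k_{m,z}^r\log^{C'r}(2+|z|)$. The sum is finite by \eqref{eq:km} and H\"older's inequality, since $s_1>d(1/r-1)$.\hfill$\square$

\subsection{An example}\label{sec:ex}
For a wavelet system with a Schwartz generator, $\|\varphi_i\gamma_j\|_{E_i}=\|\varphi_0\,\widehat g(A^{i-j}\cdot)\|_\BB$. This decays faster than any exponential as $i-j\to+\infty$. If $\widehat g(\xi)=O(|\xi|^\nu)$ at the origin for an integer $\nu\geq1$, it is $O(\|A^{i-j}\|^\nu)$ as $i-j\to-\infty$. For $w\equiv1$, the case $\nu=1$ gives the $(r,0)$-adaptedness claimed in the introduction.

Consider the Mexican hat $g(x)=(1-x^2)e^{-x^2/2}$ with $A=2$, $\delta=1$ and $w\equiv1$. Here $\nu=2$, so the system is $(\frac12,1)$-adapted. We verify $(\mathrm W_1)$ with $B(\xi)=|\xi|$ and $v\equiv1$. Normalize $g$ so that $\widehat g(\xi)=\phi(2\pi\xi)$, where $\phi(\zeta)=\zeta^2e^{-\zeta^2/2}$. For $\zeta'=\zeta+2\pi k$ and $u=\zeta^2+\zeta'^2\ge2\pi^2k^2$,
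\[
\phi(\zeta)\phi(\zeta')\Delta(\zeta,\zeta')\le|\zeta|e^{-\zeta^2/20}\cdot u^{3/2}e^{-9u/20}.
\]
The last factor decreases for $u\ge4$, and its values at $u=2\pi^2k^2$, $k\ne0$, sum to less than $1/40$. By unimodality, the sum of the first factor over any sequence $(2^j\zeta)_{j\in\Z}$ is at most $\sqrt{10/e}+\sqrt{5\pi}/\ln2<8$. Thus the sum in $(\mathrm W_1)$ is less than $0.2$, whereas $t_0\ge\min_{[1,2]}\phi^2=16e^{-4}>0.29$.

The frame operator of the Mexican hat is therefore invertible on $L^p(\R)$ for $1<p<\infty$, on $H^p(\R)$ for $\frac12\le p\le1$, and by duality on $BMO$.

\section{Optimality of the exponents}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. The notation introduced below is local to this section.

\subsection{The cover}
Let $N$ be a large multiple of $40$, and let $K_t=[-t,t]^d$. Put $\CN=\Z^d\cap K_{N/40}$ for part (i), and $\CN=\{0\}$ for part (ii). For $\nu\in\CN$ define
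\[
\sigma_\nu\xi=(\xi+20\nu)/N,\qquad\tau_\nu\xi=\sigma_\nu(\xi+4Ne_1)=\sigma_\nu\xi+4e_1 .
\]
The cubes $\sigma_\nu K_9$ are disjoint and lie in $K_{3/4}$. Let $(S_j)_{j\in J}$ list the distinct maps $\sigma_0^{-m}\sigma_{\nu_1}\cdots\sigma_{\nu_n}$ with $m,n\ge0$. They form a tree: $S_j$ has the children $S_j\sigma_\nu$ and exactly one parent. We say that $j$ has level $m$ if $A_j=N^{-m}\,\mathrm{id}$. Set
\begin{gather*}
F=K_8\setminus\bigcup_\nu\sigma_\nu K_8,\qquad F^+=\operatorname{int}K_9\setminus\bigcup_\nu\sigma_\nu K_7,\\
V=4e_1+K_1,\qquad V^+=4e_1+\operatorname{int}K_2,\qquad Q=F^+\cup(V^++4Ne_1).
\end{gather*}
Then $\tau_\nu V^+\subset V\subset V^+\subset F\Subset F^+$.

The sets $S_jF$ are disjoint. Their union $\CO$ is co-null because $|\CN|<N^d$. Each $S_jQ$ lies in the union of the sets $S_iF$ with $i$ at tree distance at most one from $j$. Hence $\CO=\bigcup_jS_jQ$ is open, and $\CQ=(S_jQ)_j$ is affinely generated.

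Take $\chi\in C_c^\infty(F^+)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline F$, and build $(\varphi_j)$ from this cutoff. Since $S_jV^+$ misses $S_iF^+$ for $i\ne j$, we have $\varphi_j=1$ on $S_jV^+$. We use the gauge $v\equiv1$, $B=A_j$ on $S_jF$.

\subsection{The generator}
Let $0<\eps<1$. Take $b\in C_c^\infty(V^+)$ with $0\le b\le1$ and $b=1$ on $V$, and put
\[
\delta=1/20,\qquad\widehat g=\chi-\eps\,b(\cdot-4Ne_1).
\]
Two distinct points of $Q$ are congruent modulo $20\Z^d$ only if they are $\zeta$ and $\zeta+4Ne_1$ with $\zeta\in V^+$. So the only off-diagonal terms of $\delta^dS$ join a point $\eta=S_j\zeta$, $\zeta\in V^+$, with
\[
\eta^-=\eta+4NA_je_1=S_{j'}\tau_\nu\zeta,\qquad\text{where }S_j=S_{j'}\sigma_\nu .
\]
Their value is $-\eps b(\zeta)$ in both directions, and $\Delta(\eta,\eta^-)=N^d$. Each point belongs to at most two such pairs. Moreover, $\delta^dt_0\ge1$ on $\CO$, and
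\[
\delta^dt_0(S_j\zeta)=1+\eps^2\sum_\nu b(\tau_\nu^{-1}\zeta)^2\qquad\text{for }\zeta\in V .
\]
In particular,
\begin{equation}\label{eq:small}
\sum_{\alpha\ne0}|t_\alpha(\xi)|\,\Delta(\xi,\xi+\alpha)^{\theta'}\le2\eps N^{d\theta'}t_0(\xi).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sharp}(i)}
Take $\eps=\frac c2N^{-d\theta'}$, so that \eqref{eq:small} is the required bound. Suppose that $S$ is invertible on $\CD$.

\textbf{Step 1.} The cube $P=4e_1+(\frac34,1)^d\subset V$ misses all the sets $\tau_\nu V^+$. Fix $n\ge1$. Let $h=\sum_{\mathbf v\in\CN^n}h^{\mathbf v}$, where $\widehat{h^{\mathbf v}}\in C_c^\infty(\sigma_{\nu_1}\cdots\sigma_{\nu_n}P)$ for $\mathbf v=(\nu_1,\dots,\nu_n)$. Define $h_n=h$ and $h_{m-1}=M_{4N^{1-m}e_1}h_m$ for $m\le n$.

The spectrum of $h_m$ lies in the sets $S_jV$ of level $m$, and for $m\le0$ it lies in a single one. Hence $\|h_n\|_\CD=\|(\|h^{\mathbf v}\|_p)_{\mathbf v}\|_q$, and $\|h_m\|_\CD=\|h\|_p$ for $m\le0$. By the description of $S$ above,
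\[
\delta^dSh_n=h_n-\eps h_{n-1},\qquad\delta^dSh_m=(1+\eps^2)h_m-\eps h_{m-1}-\eps h_{m+1}\quad(m<n).
\]
It follows that, for $k\le n$,
\[
\delta^dS\sum_{m\le n}\eps^{|m-k|}h_m=(1-\eps^2)h_k ,
\]
the series converging in $\CD$. Taking $k=0$ and $k=n$, we find a constant $C_S$, independent of $n$ and of $h\neq0$, with
\begin{equation}\label{eq:ratio}
C_S^{-1}\eps^n\le\frac{\|(\|h^{\mathbf v}\|_p)_{\mathbf v}\|_q}{\|h\|_p}\le C_S\,\eps^{-n}.
\end{equation}

\textbf{Step 2.} We test \eqref{eq:ratio} on focusing and on spatially separated wave packets, as one does for embeddings between Besov and modulation spaces \cite{ST}. In this step, $C$ and the implicit constants are independent of $N$ and $n$.

Let $c_\nu=\phi(\nu/N)$, where $0\le\phi\in C_c^\infty(K_{1/40})$ and $\phi(0)=1$. Then $\|(c_\nu)\|_t\asymp N^{d/t}$ for each $t\in(0,\infty]$. By Poisson summation, $\Theta(x)=\sum_\nu c_\nu e^{40\pi i\nu\cdot x}$ satisfies $\|\Theta\|_{L^p([0,1]^d)}\lesssim N^{d-d/p}$. Fix $H_0\ne0$ with $0\le\widehat{H_0}\in C_c^\infty(P)$, and define
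\[
\widehat{H_{k+1}}=\sum_\nu c_\nu\widehat{H_k}\circ\sigma_\nu^{-1},\qquad\text{that is,}\qquad H_{k+1}(x)=N^{-d}(\Theta H_k)(x/N).
\]
All the $H_k$ have spectrum in $K_9$. By \eqref{eq:PP},
\[
\|H_{k+1}\|_p\le N^{d/p-d}\|\Theta\|_{L^p([0,1]^d)}\|H_k\|_{W^p}\le C\|H_k\|_p ,
\]
and $\|H_n\|_p\gtrsim H_n(0)\ge C^{-n}H_0(0)$. The pieces of $h=H_n$ have norms
\[
\|h^{\mathbf v}\|_p=c_{\nu_1}\cdots c_{\nu_n}N^{nd(1/p-1)}\|H_0\|_p .
\]
Take $n$-th roots in \eqref{eq:ratio} and let $n\to\infty$. This gives $\eps N^{d|1/p+1/q-1|}\le C$.

Now translate the pieces $h^{\mathbf v}$ far apart in space. Then $\|h\|_p$ tends to $\|(\|h^{\mathbf v}\|_p)_{\mathbf v}\|_p$, and the ratio in \eqref{eq:ratio} tends to $(\|(c_\nu)\|_q/\|(c_\nu)\|_p)^n$. This gives $\eps N^{d|1/p-1/q|}\le C$.

Since $\max\{|\frac1p+\frac1q-1|,|\frac1p-\frac1q|\}=\theta(p,q)$, we conclude that $cN^{d(\theta(p,q)-\theta')}\le2C$. This is false for large $N$.\hfill$\square$

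\subsection{Proof of Theorem~\ref{thm:sharp}(ii)}
Here $p<1$, and the maps are $N^{-m}\,\mathrm{id}$, which we index by their level $m\in\Z$. Take $\eps=N^{-d(1/p-1)}$. For large $N$, \eqref{eq:small} gives the required bound.

Let $\zeta=4Ne_1/(N-1)\in V$ be the fixed point of $\tau_0$, and put $y_m(f)=\eps^{-m}\widehat f(N^{-m}\zeta)$. By \eqref{eq:PP} and scaling, $\|\varphi_m(D)f\|_1\lesssim\eps^m\|\varphi_m(D)f\|_p$. So $\widehat f$ is continuous on $\CO$ for $f\in\CD$, and $y$ maps $\CD$ into $\ell^q(\Z)$. The map $y$ is onto, as one sees from $\widehat f=\sum_my_m\eps^mb(N^m\cdot)$. Writing $y_m=y_m(f)$, the description of $S$ gives
\[
y_m(\delta^dSf)=(y_m-y_{m-1})-\eps^2(y_{m+1}-y_m).
\]
The sums of the right side over $|m|\le L$ telescope. They are bounded in $L$, and they tend to zero if $q<\infty$. Thus $y(Sf)$ is never the constant sequence $1$ when $q=\infty$, and never a standard unit vector when $q<\infty$. Hence $S$ is not surjective.\hfill$\square$

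\appendix
\section{Auxiliary results}

\subsection{Proof of Lemma~\ref{lem:local}}
Both claims are invariant under linear changes of variables and translations. By John's theorem, every body has a linear image between $\BB$ and $\sqrt d\,\BB$.

(i) Assume $\xi=0$ and $\BB\subset\eps E\subset\sqrt d\,\BB$, so that $|x|\le\eps h_E(x)\le\sqrt d|x|$. Fix $\chi\in C_c^\infty$ equal to one near $\sqrt d\,\BB$. The inverse Fourier transform of $\chi\cdot(u-u(0))$ is $\int(\check\chi(\cdot-x)-\check\chi)\,d\check u(x)$. Moreover,
\[
\int|\check\chi(y-x)-\check\chi(y)|(1+|y|)^s\,dy\lesssim\min\{1,|x|\}(1+|x|)^s\lesssim\eps^{\min\{1,s\}}(1+h_E(x))^s .
\]
Integrate with respect to $|\check u|$.

(ii) Assume $\BB\subset E\subset\sqrt d\,\BB$, and fix $\chi\in C_c^\infty(\BB)$ with $\int\chi=1$. Then $u=\int u\,\chi(\cdot-\xi)\,d\xi$ and $\|u\,\chi(\cdot-\xi)\|_E\le\|\chi\|_E\,[u]_E(\xi)$. Apply Minkowski's inequality.\hfill$\square$

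\subsection{Proof of Lemma~\ref{lem:conv}}
For $p\ge1$ this is Young's inequality. Let $p<1$. After a linear change of variables, $E_i=\BB$. Then $1+h_E$ varies by a bounded factor on each unit cube. With $k_z=\int_{z+[0,1]^d}k$, the $p$-triangle inequality and \eqref{eq:PP} give $\|k*|F|\|_p\lesssim\|(k_z)\|_p\|F\|_p$. By H\"older's inequality,
\[
\|(k_z)\|_p\le\Big(\sum_z(1+h_E(z))^{-s/\mu}\Big)^\mu\sum_zk_z(1+h_E(z))^s .
\]
Since $s/\mu>d$, the first sum is $\lesssim\int(1+h_E)^{-s/\mu}\lesssim|E|^{-1}$, by John's theorem.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:shift}}
Fix $0<t<\min\{p,q\}$, and write $A_*$ for the transpose of $A$. Let $F$ be bounded with spectrum in $C\BB$. Apply \eqref{eq:PP} with exponent $t$ to $F(x-\cdot)\chi$, where $\chi$ is a band-limited Schwartz function with $\chi(0)=1$. This gives $|F(x)|^t\lesssim\int|F(x-y)|^t(1+|y|)^{-d-1}dy$. After rescaling,
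\[
(F_i^z)^t\lesssim\phi_i*|F_i|^t,\qquad\phi_i(x)=|\det A|^i(1+|A_*^ix-z|)^{-d-1}.
\]
The operator $(H_i)\mapsto(\phi_i*H_i)$ is bounded on $L^{q/t}(\ell^{q/t})$, uniformly in $z$. Let $\varrho$ be a homogeneous quasi-norm for $A_*$ \cite{Bow}. The vector-valued Calder\'on--Zygmund theorem on spaces of homogeneous type \cite{GLY} bounds the norm of this operator on $L^{p/t}(\ell^{q/t})$ by a multiple of
\[
1+\sup_{y\ne0}\sum_i\int_{\varrho(x)\ge C\varrho(y)}|\phi_i(x-y)-\phi_i(x)|\,dx .
\]
By dilation we may assume $\varrho(y)\asymp1$. Then $|y|\lesssim1$, and $|x|,|x-y|\gtrsim1$ in the integral.

Choose $\lambda>1$ with $\|A_*^{-i}\|\lesssim\lambda^{-i}$ for $i\ge0$. For $i\le0$, the $i$-th term is $\lesssim|A_*^iy|\lesssim\lambda^i$. For $i\ge C\log(2+|z|)$, both $|A_*^ix-z|$ and $|A_*^i(x-y)-z|$ are $\gtrsim\lambda^i$, so the term is $\lesssim\lambda^{-i}$. Each remaining term is $\lesssim1$. The sum is therefore $\lesssim\log(2+|z|)$, and the lemma follows with $C'=1/t$.\hfill$\square$

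\begin{thebibliography}{99}
\bibitem{Bow} M. Bownik, \emph{Anisotropic Triebel--Lizorkin spaces with doubling measures}, J. Geom. Anal. 17 (2007).
\bibitem{BL1} H.-Q. Bui and R. S. Laugesen, \emph{Frequency-scale frames and the solution of the Mexican hat problem}, Constr. Approx. 33 (2011).
\bibitem{BL2} H.-Q. Bui and R. S. Laugesen, \emph{Wavelet frame bijectivity on Lebesgue and Hardy spaces}, J. Fourier Anal. Appl. 19 (2013); arXiv:1206.2390.
\bibitem{CC} P. G. Casazza and O. Christensen, \emph{Weyl--Heisenberg frames for subspaces of $L^2(\R)$}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem{Dau} I. Daubechies, \emph{Ten lectures on wavelets}, SIAM, 1992.
\bibitem{GHH} J. E. Gilbert, Y. S. Han, J. A. Hogan, J. D. Lakey, D. Weiland and G. Weiss, \emph{Smooth molecular decompositions of functions and singular integral operators}, Mem. Amer. Math. Soc. 156 (2002).
\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. 104 (2009), 296--310.
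\bibitem{HL} Y. Hur and H. Lim, \emph{Wavelet series expansion in Hardy spaces with approximate duals}, arXiv:2306.04282.
\bibitem{LV} J. Lemvig and J. T. van Velthoven, \emph{Criteria for generalized translation-invariant frames}, arXiv:1704.06510.
\bibitem{Mey} Y. Meyer, \emph{Wavelets and operators}, Cambridge University Press, 1992.
\bibitem{Mus} C. Muscalu, \emph{Calder\'on commutators and the Cauchy integral on Lipschitz curves revisited I}, Rev. Mat. Iberoam. 30 (2014).
\bibitem{RVV} J. L. Romero, J. T. van Velthoven and F. Voigtlaender, \emph{Invertibility of frame operators on Besov-type decomposition spaces}, arXiv:1905.04934.
\bibitem{RVV2} J. L. Romero, J. T. van Velthoven and F. Voigtlaender, \emph{On dual molecules and convolution-dominated operators}, arXiv:2001.09609.
\bibitem{ST} M. Sugimoto and N. Tomita, \emph{The dilation property of modulation spaces and their inclusion relation with Besov spaces}, J. Funct. Anal. 248 (2007).
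\bibitem{Tri} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.
\bibitem{VV} J. T. van Velthoven and F. Voigtlaender, \emph{Coorbit spaces associated to quasi-Banach function spaces and their molecular decomposition}, arXiv:2203.07959.
\bibitem{V1} F. Voigtlaender, \emph{Embeddings of decomposition spaces}, arXiv:1605.09705.
\bibitem{V2} F. Voigtlaender, \emph{Structured, compactly supported Banach frame decompositions of decomposition spaces}, arXiv:1612.08772.
\bibitem{Wal} D. F. Walnut, \emph{Continuity properties of the Gabor frame operator}, J. Math. Anal. Appl. 165 (1992).
\bibitem{Wie} N. Wiener, \emph{Tauberian theorems}, Ann. of Math. 33 (1932).
\end{thebibliography}
\end{document}
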